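\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\medskip}
\newenvironment{remark}{\noindent{\bf Remark.}}{\medskip}

\title{\bf A short proof that random cubic graphs are not homomorphic to $C_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, computer-free proof of Hatami's theorem that almost
surely there is no homomorphism from a random cubic graph to the
$7$-cycle. We count only homomorphisms with at most one sink, and
find the exponential rate of their expected number in closed form.
\end{abstract}
{\sc Keywords:} graph homomorphism, random cubic graph, first moment
method, circular chromatic number.

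\section{Introduction}

A {\sf homomorphism} from a graph $G$ to a graph $H$ is a function
$h:V(G)\to V(H)$ that sends adjacent vertices to adjacent vertices.
When one exists, $G$ is {\sf homomorphic} to $H$. The graphs
homomorphic to $C_3$ are the $3$-colorable ones, so by Brooks' theorem
they include all triangle-free cubic graphs.
Ne\v{s}et\v{r}il~\cite{nesetril} asked whether large girth allows a
longer odd cycle as the target.

\begin{question}
\label{pentagon} Is there a $g$ such that all cubic graphs of girth at
least $g$ are homomorphic to $C_5$?
\end{question}

The analogous statement was disproved for $C_{11}$ by Kostochka,
Ne\v{s}et\v{r}il and Smol\'{\i}kov\'a~\cite{kns}, for $C_9$ by Wanless
and Wormald~\cite{ww}, and for $C_7$ by Hatami~\cite{hatami}. Hatami
showed that a uniformly random cubic graph on $n$ vertices ($n$ even)
is {\sf a.s.} (almost surely, that is, with probability $1-o(1)$) not
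homomorphic to $C_7$. His proof, the only one we know of, is a first
moment argument. It relies on McKay's bound~\cite{mckay} on the
independence number of random cubic graphs, and ends with a computer
search that bounds a function of seven variables over a fine grid. In
this note we prove the same theorem with neither ingredient. The only
numerical estimate we need is $\sqrt5>2.236$.

We work in the pairing model. Give each of the $n$ vertices $v$ three
{\sf points} $(v,1),(v,2),(v,3)$, and choose uniformly one of the
$(3n-1)!!$ perfect matchings, or {\sf pairings}, of the $3n$ points.
Reading each pair as an edge gives a cubic multigraph. We use two
classical facts (see~\cite{wormald}). First, this multigraph is simple
with probability tending to $e^{-2}$, and conditioned on being simple
it is a uniformly random cubic graph. Second, a random cubic graph is
a.s. connected.

Section~2 contains the proof. Section~3 recalls the consequence for
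the circular chromatic number and a related question.

\section{Main result}

We identify the vertices of $C_7$ with $\mathbb Z_7$, where $i$ is
adjacent to $i\pm1$. The index $i$ always ranges over $\mathbb Z_7$.
Given a homomorphism $h$ from $G$ to $C_7$, call a vertex $v$ a
{\sf sink} if $h(w)=h(v)-1$ for all neighbors $w$ of $v$. The first
lemma is the classical ``pushing down'' argument for orientations (see
Pretzel~\cite{pretzel} and Propp~\cite{propp}).

\begin{lemma}
\label{sink} If a connected graph is homomorphic to $C_7$, then it has
a homomorphism to $C_7$ with at most one sink.
\end{lemma}
\begin{proof}
Fix a vertex $r$ and start from any homomorphism $h$. As long as there
is a sink $v\ne r$, {\sf lower} it, that is, subtract $2$ from $h(v)$.
All neighbors of $v$ then have value $h(v)+1$. So $h$ is still a
homomorphism, and $v$ cannot be lowered again until each of its
neighbors has been lowered. Thus a vertex is lowered at most once more
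than any of its neighbors. Since $r$ is never lowered, a vertex at
distance $\ell$ from $r$ is lowered at most $\ell$ times, and the
process stops.
\end{proof}

The plan of counting only the homomorphisms that cannot be lowered is
due to Hatami~\cite{hatami}. He stops lowering a vertex when it
reaches the value $0$, which permits sinks throughout $h^{-1}(0)$.
Permitting a single sink instead keeps the rotational symmetry of
$C_7$. The next lemma will show that the dominant term of the first
moment has this symmetry too, and it takes the place of the computer
search.

\begin{lemma}
\label{equal} If positive numbers $c_i$ satisfy
$c_i+c_i^4=c_{i-1}^2+c_{i+1}^2$ for all $i\in\mathbb Z_7$, then they
are all equal.
\end{lemma}
\begin{proof}
Put $y_i=c_i^2$ and $\varphi(y)=\sqrt y+y^2$, so that
$\varphi(y_i)=y_{i-1}+y_{i+1}$. By the AM--GM inequality,
$$\varphi'(y)=\frac1{4\sqrt y}+\frac1{4\sqrt y}+2y\ge\frac32 .$$
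The differences $\delta_i=y_{i+1}-y_i$ have sum zero, and
$\varphi(y_{i+1})-\varphi(y_i)=\delta_{i-1}+\delta_{i+1}$. Multiplying
by $\delta_i$ and summing, we get
$$\frac32\sum_i\delta_i^2\le\sum_i\delta_i(\delta_{i-1}+\delta_{i+1})
\le2\cos\frac{2\pi}7\,\sum_i\delta_i^2,$$
because $2\cos\frac{2\pi}7$ is the largest eigenvalue of the adjacency
matrix of $C_7$ on vectors of sum zero. As
$2\cos\frac{2\pi}7<2\cos\frac\pi4=\sqrt2<\frac32$, every $\delta_i$
is zero.
\end{proof}

\begin{theorem}[Hatami]
\label{main} Almost surely, a random cubic graph has no homomorphism
to $C_7$.
\end{theorem}
\begin{proof}
Let $p_n$ be the probability that the multigraph of a random pairing
has a homomorphism to $C_7$ with at most one sink. By
Lemma~\ref{sink} and the two facts in the introduction, it is enough
to show that $p_n\to0$.

\medskip\noindent{\it The first moment.}
A {\sf labeling} gives each vertex $v$ a type $(i,S)$, where
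$i\in\mathbb Z_7$ and $S\subseteq\{1,2,3\}$. The points $(v,j)$ with
$j\in S$ are then {\sf up points} of color $i$, and the other points
of $v$ are {\sf down points} of color $i$. A pairing {\sf fits} the
labeling if each pair joins an up point of some color $i$ to a down
point of color $i+1$. A homomorphism $h$ yields a labeling that the
pairing fits: give $v$ the type $(h(v),S)$, where $S$ records which
points of $v$ lead to vertices of value $h(v)+1$. The sinks are the
vertices with $S=\emptyset$.

The {\sf profile} of a labeling is the vector $x=(x_{i,S})$, where
$nx_{i,S}$ is the number of vertices of type $(i,S)$. There are $nu_i$
up points and $nd_i$ down points of color $i$, where
$$u_i=\sum_S|S|\,x_{i,S},\qquad d_i=\sum_S(3-|S|)\,x_{i,S}.$$
No pairing fits the labeling unless $x$ lies in the polytope $Q$ of
nonnegative vectors satisfying
\begin{equation}
\label{constraints} \sum_{i,S}x_{i,S}=1,\qquad
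u_i=d_{i+1}\quad(i\in\mathbb Z_7).
\end{equation}
If $x\in Q$, then $\sum_iu_i=3/2$, and exactly $\prod_i(nu_i)!$
pairings fit the labeling. By Stirling's formula, the expected number
of labelings with profile $x$ that a random pairing fits is
$$\frac{n!}{\prod_{i,S}(nx_{i,S})!}\cdot
\frac{\prod_i(nu_i)!}{(3n-1)!!}=n^{O(1)}e^{nF(x)},$$
uniformly in $x$, where, with $0\ln0=0$,
$$F(x)=-\sum_{i,S}x_{i,S}\ln x_{i,S}+\sum_iu_i\ln\frac{u_i}3 .$$
There are $n^{O(1)}$ profiles, and we count only those with
$\sum_ix_{i,\emptyset}\le1/n$. Let $P$ be the face of $Q$ on which all
$x_{i,\emptyset}$ vanish. Since $F$ is continuous and $Q$ is compact,
\begin{equation}
\label{moment} p_n\le\exp\bigl(n\max_PF+o(n)\bigr).
\end{equation}
From now on $S$ is nonempty, and $x$ is a point of $P$ that maximizes
$F$.

\medskip\noindent{\it All $x_{i,S}$ are positive.}
Since $3-|S|\le2|S|$, we have $u_{i-1}=d_i\le2u_i$. So if one $u_i$
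were zero, then all would be. Hence every $u_i$ is positive. The point
$z$ with $z_{i,S}=2/70$ for $|S|=1$ and $z_{i,S}=1/70$ for $|S|\ge2$
lies in $P$, as it has sum $1$ and $u_i=d_i=15/70$. Move from $x$ to
$(1-t)x+tz$. Each vanishing coordinate of $x$ increases $F$ by at
least $\frac t{70}\ln\frac1t$, while all other terms of $F$ change by
$O(t)$. Taking $t>0$ small, we see that no $x_{i,S}$ can vanish.

\medskip\noindent{\it The value of the maximum.}
We may therefore apply Lagrange multipliers to the linear
constraints~(\ref{constraints}). There are real numbers $\lambda$ and
$\mu_i$ such that, for all $i$ and $S$,
$$-1-\ln x_{i,S}+|S|\Bigl(1+\ln\frac{u_i}3\Bigr)
=\lambda+|S|\mu_i-(3-|S|)\mu_{i-1}.$$
The positive numbers $a_i=e^{1-\lambda-\mu_i}u_i/3$,
$b_i=e^{\mu_{i-1}-\lambda}$ and $K=e^{2\lambda-1}$ then satisfy
\begin{equation}
\label{product} x_{i,S}=Ka_i^{|S|}b_i^{3-|S|},\qquad
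u_i=3Ka_ib_{i+1}.
\end{equation}
Substituting this in $F$, and using $d_{i+1}=u_i$ and
$\sum_iu_i=3/2$, we obtain
$$F(x)=-\ln K-\sum_i(u_i\ln a_i+d_i\ln b_i)
+\sum_iu_i\ln(Ka_ib_{i+1})=\frac12\ln K.$$

It remains to find $K$. Put $c_i=a_i+b_i$. The first equation
in~(\ref{product}), summed over the nonempty sets $S$ with weights
$1$, $|S|$ and $3-|S|$, gives
$$\sum_Sx_{i,S}=K(c_i^3-b_i^3),\qquad u_i=3Ka_ic_i^2,\qquad
d_i=3Kb_i(c_i^2-b_i^2).$$
Both $u_i$ and $d_{i+1}$ are equal to $3Ka_ib_{i+1}$, and so
$$b_{i+1}=c_i^2,\qquad a_i=c_{i+1}^2-b_{i+1}^2=c_{i+1}^2-c_i^4.$$
Thus $c_i=a_i+b_i=c_{i+1}^2-c_i^4+c_{i-1}^2$, and by
Lemma~\ref{equal} all the $c_i$ have a common value $c$. It satisfies
$$0=c^4-2c^2+c=c(c-1)(c^2+c-1),$$
and $c\ne1$ because $a_i=c^2-c^4$ is positive. Hence
$c=(\sqrt5-1)/2$ and $c^3=\sqrt5-2$. Since the $x_{i,S}$ have sum $1$,
$$\frac1K=7(c^3-c^6)=7(5\sqrt5-11)>\frac54 .$$
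Now~(\ref{moment}) gives $p_n\le(\sqrt K+o(1))^n$ with
$\sqrt K<0.9$, so $p_n\to0$.
\end{proof}

\begin{remark}
Longer odd cycles are homomorphic to $C_7$, so the theorem covers them
as well. For $C_5$ the same computation gives
$1/K=5(5\sqrt5-11)<1$, and the first moment yields nothing. Indeed,
non-rigorous calculations by Schmidt, Guenther and
Zdeborov\'a~\cite{sgz} predict that a typical random cubic graph is
homomorphic to $C_5$.
\end{remark}

For fixed $g$, the probability that a random cubic graph has girth at
least $g$ tends to a positive limit (see~\cite{wormald}). We thus
recover the following result of~\cite{hatami}.

\begin{corollary}
\label{girth} Cubic graphs with no homomorphism to $C_7$ can have
arbitrarily large girth.
\end{corollary}

\section{Applications to the circular chromatic number}

Let $p\ge2q$ be positive integers. The {\sf circular clique}
$K_{p/q}$ has vertex set $\mathbb Z_p$, with two vertices adjacent when
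their cyclic distance is at least $q$. The {\sf circular chromatic
number} of $G$ is characterized by the property that
$\chi_c(G)\le p/q$ exactly when $G$ is homomorphic to $K_{p/q}$
(see~\cite{zhu}). As $K_{7/3}$ is isomorphic to $C_7$,
Theorem~\ref{main} and Corollary~\ref{girth} can be restated as
follows, as in~\cite{hatami}.

\begin{corollary}
The inequality $\chi_c>7/3$ holds a.s. for a random cubic graph, and
it holds for some cubic graphs of arbitrarily large girth.
\end{corollary}

Hatami~\cite{hatami} asked for the best constant that can replace
$7/3$ in the second assertion. A positive answer to
Question~\ref{pentagon} would bound this constant by $5/2$. The room
left in the inequality $K<1$ suggests the following question.

\begin{question}
Does an analogue of Lemma~\ref{equal} hold for $K_{12/5}$, and does it
show that a random cubic graph a.s. satisfies $\chi_c>12/5$?
\end{question}

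\end{document}
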